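\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\fkS}{\mathfrak{S}}
\newcommand{\CP}{\mathsf{C}_{=}\mathsf{P}}
\newcommand{\PH}{\mathsf{PH}}
\newcommand{\coRP}{\mathsf{coRP}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Recognizing Converse Invariant Oriented Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
El Sahili and Ghazo Hanna proved that an oriented graph of maximum degree at most two has as many copies as its converse in every tournament. They asked whether all oriented graphs with this property, called \emph{converse invariant}, can be characterized. We show that recognizing converse invariant graphs is $\CP$--complete, already for connected acyclic oriented graphs of maximum degree three. So, unless the polynomial hierarchy collapses, these graphs have no characterization that can be verified in polynomial time. Further, for any finite set of forbidden subgraphs, we show the problem is either $\CP$--complete or solvable in randomized polynomial time, and we say which case occurs. We end with two constructions of converse invariant graphs and some open problems.
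\end{abstract}

\section{Introduction}
\label{s:intro}

An \emph{oriented graph} is a simple graph with a direction chosen for each edge, and a \emph{tournament} is an oriented complete graph. The \emph{converse} $-D$ of an oriented graph $D$ is obtained by reversing every arc. Write $f_T(D)$ for the number of subgraphs of a tournament $T$ isomorphic to $D$. We say $D$ is \emph{converse invariant} if $f_T(D)=f_T(-D)$ for every tournament $T$. This holds when $D\cong -D$, but there are other examples. Rosenfeld showed that antidirected paths are converse invariant~\cite{Ros}. El Sahili and Ghazo Hanna extended this to all oriented graphs of maximum degree at most two, and asked whether one can characterize all converse invariant oriented graphs~\cite{EG}.

A closely related question has a simple answer. Zhao and Zhou classified the oriented graphs $D$ for which $f_T(D)$ depends only on the order of $T$~\cite{ZZ}. Each component of such a graph is built from a single vertex by repeated \emph{bridge-mirroring}, which joins two copies of a rooted oriented graph by an arc between their roots. For converse invariance, Ai, Gutin, Lei, Yeo and Zhou found a necessary condition on the degree sequence, classified the trees of diameter at most three and conjectured a classification of all trees~\cite{AGLYZ}. Afonso, Colucci and Naia recently disproved this conjecture, found further obstructions and classified the trees of diameter four~\cite{ACN}.

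We show that the general problem is of a different nature. Recall that $\CP$ is the class of decision problems asking whether two $\#\mathsf{P}$ counting functions agree on a given input. We prove:

\begin{theorem}
\label{t:main}
Deciding whether an oriented graph is converse invariant is $\CP$--complete under polynomial-time many-one reductions. This remains true for connected acyclic oriented graphs of maximum degree three.
\end{theorem}

By the theorem of El Sahili and Ghazo Hanna, the degree bound cannot be lowered.

\begin{corollary}
\label{c:PH}
If converse invariance of oriented graphs of maximum degree three lies in the polynomial hierarchy $\PH$, then $\PH$ collapses to a finite level.
\end{corollary}

Corollary~\ref{c:PH} answers their question in the negative, under the standard assumption that $\PH$ does not collapse and in the sense used by Chan and Pak for equality cases of inequalities~\cite{CP}. It rules out a description by efficiently computable invariants, or by an efficiently recognizable family of obstructions. It also rules out a description like that of Zhao and Zhou, in which every example is built from self-converse graphs, paths and cycles by polynomially many efficiently checkable steps.

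Our construction is flexible enough to treat every class defined by finitely many forbidden subgraphs. A \emph{subdivided claw} is a tree with exactly three leaves.

\begin{theorem}
\label{t:dichotomy}
Let $\mathcal{F}$ be a finite set of graphs. Consider converse invariance for oriented graphs whose underlying graph has no subgraph isomorphic to a member of $\mathcal{F}$. If some member of $\mathcal{F}$ is a disjoint union of paths and subdivided claws, this problem is in $\coRP$. Otherwise it is $\CP$--complete.
\end{theorem}

To prove Theorem~\ref{t:main}, we write the number of copies of $D$ as a symmetrized product of factors $1+s_{uv}$ in skew-symmetric variables. Symmetrization kills every monomial that is negated by a symmetry. We choose the symmetries so that the surviving monomials are the words of a linear code. Further symmetries merge these words into large orbits. The signed count of words in each relevant orbit is, up to sign, the number of zeros minus the number of ones of a prescribed cubic polynomial over $\FF$. The symmetries we need generate a $2$--group, and this lets us realize them in maximum degree three.

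\subsection*{Organization}
Section~\ref{s:background} collects the facts we use about tournaments, exact counting and $2$--groups. The reduction and the proofs of Theorems~\ref{t:main} and~\ref{t:dichotomy} are in Section~\ref{s:main}. Section~\ref{s:final} gives two constructions of converse invariant graphs and discusses trees and planar graphs, which our hardness result does not cover.

\section{Background}
\label{s:background}

We write $[m]=\{1,\dots,m\}$, and $\fkS_V$ for the symmetric group on a finite set $V$. Edges, degrees, distances and connectivity of an oriented graph refer to its underlying graph, while \emph{acyclic} means having no directed cycle. We identify a vector $x\in\FF^\Omega$ with a subset of $\Omega$, and call its size $|x|$ the \emph{weight} of $x$.

\subsection{Tournaments and polynomials}

For distinct $u,v\in V$, let $s_{uv}$ be a variable, subject to $s_{vu}=-s_{uv}$. The group $\fkS_V$ acts on real polynomials in these variables by $\pi s_{uv}=s_{\pi(u)\pi(v)}$. Let $\overline{f}$ be the result of negating every variable in $f$, and call $f$ \emph{even} if $\overline{f}=f$. For an oriented graph $D$ with vertex set $V$ and arc set $A$, define
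\[
\Psi_D=\prod_{(u,v)\in A}(1+s_{uv})
\qquad\text{and}\qquad
\Phi_D=\sum_{\pi\in\fkS_V}\pi\Psi_D .
\]
This way of counting copies comes from~\cite[\S\S3--4]{ZZ}. A polynomial encoding of tournaments is also applied to converse invariance in~\cite{ACN}.

\begin{proposition}
\label{p:even}
An oriented graph $D$ is converse invariant if and only if $\Phi_D$ is even.
\end{proposition}

\begin{proof}
Each copy of $D$ spans a subtournament of order $|V|$, so it suffices to consider tournaments $T$ on $V$. Setting $s_{uv}=1$ for each arc $(u,v)$ of $T$ turns $\Phi_D$ into $2^{|A|}\,|\Aut(D)|\,f_T(D)$. Since $\Phi_D$ is multilinear, it is determined by these values. Finally, $\Phi_{-D}=\overline{\Phi_D}$ and $\Aut(-D)=\Aut(D)$.
\end{proof}

\begin{observation}
\label{o:cancel}
If a subgroup $\Gamma\le\fkS_V$ contains an element sending $f$ to $-f$, then $\sum_{\gamma\in\Gamma}\gamma f=0$.
\end{observation}

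For example, the linear terms of $\Phi_D$ always cancel, so the star with two outgoing arcs is converse invariant. The star with three outgoing arcs is not, since the coefficient of $s_{12}s_{13}s_{14}$ is $6$.

\subsection{Exact counting}

A language is in $\CP$ if it has the form $\{w:g_1(w)=g_2(w)\}$ with $g_1,g_2\in\#\mathsf{P}$. The standard complete problem, under polynomial-time many-one reductions, asks whether a Boolean circuit accepts exactly half of its inputs. Toda's theorem says $\PH\subseteq\mathsf{P}^{\#\mathsf{P}}$~\cite{Toda}. Since the answers of a $\#\mathsf{P}$ oracle can be guessed and then verified by a $\CP$ oracle, we have
\begin{equation}
\label{eq:toda}
\PH\subseteq\mathsf{NP}^{\CP}.
\end{equation}

\begin{proposition}
\label{p:member}
Converse invariance is in $\CP$.
\end{proposition}

\begin{proof}
For $T$ a tournament on $V$, let $e_\pm(T)$ count the permutations of $V$ that embed $\pm D$ in $T$. Then $D$ is converse invariant if and only if $\sum_T(e_+(T)-e_-(T))^2=0$, that is,
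\[
\sum_T\left(e_+(T)^2+e_-(T)^2\right)=2\sum_T e_+(T)e_-(T).
\]
Both sides are $\#\mathsf{P}$ functions of $D$.
\end{proof}

By a \emph{cubic} we mean an expression over $\FF$ of the form
\begin{equation}
\label{eq:cubic}
q(z)=\sum_{j=1}^m a_jb_jc_j ,
\end{equation}
where $m\ge1$, each of $a_j,b_j,c_j$ is one of the variables $z_1,\dots,z_n$, and every variable occurs. Repeated factors are allowed. Set $\gap(q)=\sum_{z\in\FF^n}(-1)^{q(z)}$. The next lemma is a standard variant of the hardness results in~\cite{EK,Vya1}.

\begin{lemma}
\label{l:cubic}
Deciding whether a cubic $q$ has $\gap(q)=0$ is $\CP$--hard.
\end{lemma}

\begin{proof}
Let $\mathcal{C}$ be a circuit of NAND gates. Take a variable $z_g$ for each input or gate $g$, and a second variable $u_g$ for each gate. Writing $g',g''$ for the predecessors of a gate $g$, let
\[
q=z_{\mathrm{out}}+\sum_{g}u_g\,(z_g+z_{g'}z_{g''}+1).
\]
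Summing $(-1)^q$ over the $u_g$ gives zero unless every gate is evaluated correctly. Thus $\gap(q)$ is a positive multiple of $\sum_x(-1)^{\mathcal{C}(x)}$. Repeating factors and discarding unused variables puts $q$ in the form~\eqref{eq:cubic}.
\end{proof}

\subsection{Two-groups and binary words}

For binary words $\alpha,\beta$, let $\lcp(\alpha,\beta)$ be the length of their longest common prefix. The following well-known property of $2$--groups also underlies Luks's isomorphism test for graphs of maximum degree three~\cite{Luks}.

\begin{lemma}
\label{l:words}
Let a finite $2$--group act on a nonempty set $U$ with $|U|\le c$. Then there is an injection $\nu:U\to\{0,1\}^c$ such that $\lcp(\nu(\gamma u),\nu(\gamma v))=\lcp(\nu(u),\nu(v))$ for all $u,v\in U$ and all group elements $\gamma$.
\end{lemma}

\begin{proof}
Consider an invariant partition of $U$ with at least two parts. If the group fixes every part, merge any two of them. Otherwise the permutation group induced on the parts is a nontrivial $2$--group, so it has a central involution, and we merge each pair of parts that this involution exchanges. Either way, we get a coarser invariant partition in which each part is the union of at most two old parts.

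Starting from the singletons, we reach $\{U\}$ in fewer than $c$ steps. These partitions are the levels of a rooted tree with leaf set $U$ on which the group acts, and each node has at most two children. Give siblings distinct labels from $\{0,1\}$. Let $\nu(u)$ be the word read from the root to $u$, padded with zeros.
\end{proof}

\section{Main results}
\label{s:main}

Fix a cubic $q$ as in~\eqref{eq:cubic}. We construct in turn a linear code $C$, a vertex-colored graph $X$ and an oriented graph $D$, and show that $D$ is converse invariant if and only if $\gap(q)=0$. Below, \emph{bounded} means bounded by an absolute constant. We make no attempt to keep these constants small.

\subsection{From cubics to codes}
\label{ss:code}

Our first step expresses $\gap(q)$ as a signed count of codewords. Counting codewords by weight is known to be hard~\cite{Vya2}. What we need in addition is that the words being counted lie in one orbit of a $2$--group.

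Let $H_0$ be the group of permutations of $\FF^4$ of the form
\[
(t_1,t_2,t_3,t_4)\mapsto\bigl(t_1+\phi_1,\ t_2+\phi_2(t_1),\ t_3+\phi_3(t_1,t_2),\ t_4+\phi_4(t_1,t_2,t_3)\bigr),
\]
where $\phi_1$ is a constant and $\phi_2,\phi_3,\phi_4$ are arbitrary functions. This group is transitive and has order $2^{15}$. Let $\Omega=[m]\times\FF^4$, and call the sets $\Omega_j=\{j\}\times\FF^4$ its \emph{blocks}. The $2$--group $H=H_0^m$ acts on $\Omega$ block by block, and hence on $\FF^\Omega$. We view an element of $\FF^\Omega$ as an $m$--tuple of functions $\FF^4\to\FF$.

\begin{definition}
\label{d:code}
For $h\in\FF$, $z\in\FF^n$ and $y\in\FF^m$, let $x(h,z,y)\in\FF^\Omega$ be the vector whose $j$th block is the function
\begin{equation}
\label{eq:block}
h\,(t_1t_3+t_2t_4)+a_jt_3+b_jt_4+c_jt_1t_2+y_j ,
\end{equation}
with $a_j,b_j,c_j$ evaluated at $z$. Let $C$ be the set of these vectors. For $e\in\FF^m$, let
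\[
C_e=\{x(1,z,y):\ y_j+a_jb_jc_j=e_j\text{ for all }j\}.
\]
\end{definition}

The map $(h,z,y)\mapsto x(h,z,y)$ is linear and injective. So $C$ is a linear code, and the sets $C_e$ partition the codewords with $h=1$. Define two linear functionals on $C$ by
\[
\lambda=y_1+\dots+y_m\qquad\text{and}\qquad\mu=\lambda+h .
\]
Each coefficient in the multilinear expansion of a function $\FF^4\to\FF$ is a sum of certain values of the function. We can therefore write down $\lambda_p,\mu_p\in\FF$ such that $\lambda(x)=\sum_{p\in\Omega}\lambda_px_p$ and $\mu(x)=\sum_{p\in\Omega}\mu_px_p$ for $x\in C$.

\begin{lemma}
\label{l:orbit}
Let $e\in\FF^m$.
\begin{enumerate}
\item The set $C_e$ is nonempty and lies in a single $H$--orbit.
\item For $x\in C_e$, the $j$th block of $x$ has weight $6$ if $e_j=0$ and weight $10$ if $e_j=1$.
\item We have $\sum_{x\in C_e}(-1)^{\lambda(x)}=(-1)^{|e|}\gap(q)$.
\end{enumerate}
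\end{lemma}

\begin{proof}
For $x\in C_e$, expanding shows that the function~\eqref{eq:block} equals
\[
(t_1+a_j)(t_3+c_jt_2)+(t_2+b_j)(t_4+a_jc_j)+e_j .
\]
In other words, $e_j$ is its Arf invariant. This function is obtained from $t_1t_3+t_2t_4+e_j$ by the substitution
\[
t\mapsto(t_1+a_j,\ t_2+b_j,\ t_3+c_jt_2,\ t_4+a_jc_j),
\]
which lies in $H_0$. Moreover, $t_1t_3+t_2t_4$ has weight $6$. Finally, $C_e$ contains exactly one word for each $z$, and $\lambda$ takes the value $q(z)+\sum_je_j$ on this word. All three claims follow.
\end{proof}

\begin{example}
Let $q=z_1z_1z_1$, so $\gap(q)=0$. Then $C_0$ consists of
\[
t_1t_3+t_2t_4\qquad\text{and}\qquad t_1t_3+t_2t_4+t_3+t_4+t_1t_2+1 .
\]
These functions lie in the same $H_0$--orbit, while $\lambda$ is $0$ on the first and $1$ on the second.
\end{example}

\begin{lemma}
\label{l:equations}
In polynomial time we can find nonempty sets $E_1,\dots,E_N\subseteq\Omega$ such that
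\[
C=\Bigl\{x\in\FF^\Omega:\ \sum_{p\in E_i}x_p=0\text{ for all }i\in[N]\Bigr\},
\]
each $E_i$ meets at most two blocks, and each block meets $E_i$ for at least $11$ and at most $19$ indices $i$.
\end{lemma}

\begin{proof}
The functions $t_1t_3+t_2t_4,\ t_3,\ t_4,\ t_1t_2,\ 1$ span a subspace of codimension $11$. For each block, take $11$ independent equations defining this subspace. For each $j<m$, require the coefficients of $t_1t_3$ in blocks $j$ and $j+1$ to agree. Finally, list the occurrences of each variable in~\eqref{eq:cubic}, and require the coefficients corresponding to consecutive occurrences to agree. These equations define $C$, and a block takes part in at most $11+2+6$ of them.
\end{proof}

\subsection{From codes to automorphisms}
\label{ss:auto}

The group $H$ does not preserve the equations of $C$. We therefore build a graph containing all of their translates, and select the true equations afterwards. A \emph{check} is a pair $k=(i,E)$ with $i\in[N]$ and $E$ in the $H$--orbit of $E_i$, and we write $E(k)=E$. Let $K$ be the set of checks, and let $K_0=\{(i,E_i):i\in[N]\}$. For $p\in\Omega$, let $K(p)=\{k\in K:p\in E(k)\}$. Put $\Pi=\Omega\sqcup K$. The next definition uses the parity gadget of Cai, F\"urer and Immerman~\cite{CFI}.

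\begin{definition}
\label{d:X}
The graph $X$ has two adjacent vertices $p^0,p^1$ for each $p\in\Pi$, with superscripts in $\FF$. It also has a vertex $(p,\mathbf u)$ for each $p\in\Omega$ and $\mathbf u\in\FF^{K(p)}$. The neighbors of $(p,\mathbf u)$ are the vertices $k^{u_k}$ for $k\in K(p)$, together with $p^{\epsilon}$ for $\epsilon=\sum_k u_k$. The \emph{color classes} of $X$ are:
\begin{itemize}
\item for each $j\in[m]$, the vertices $p^0,p^1$ with $p\in\Omega_j$;
\item for each $j\in[m]$, the vertices $(p,\mathbf u)$ with $p\in\Omega_j$;
\item for each $i\in[N]$, the vertices $k^0,k^1$ with $k$ of the form $(i,E)$.
\end{itemize}
\end{definition}

By Lemma~\ref{l:equations}, the orbits of the $E_i$ and the sets $K(p)$ have bounded size. Hence the color classes have bounded size, and $X$ has $O(m)$ vertices. Since $H_0$ is transitive we have $|K(p)|\ge11$, so a class of the second kind is larger than one of the first kind. Note also that $X$ has no isolated vertices.

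Let $\Gamma_1$ be the group of automorphisms of $X$ preserving every color class. The group $H$ acts on $\Omega$ and $K$ preserving incidence, so it embeds in $\Gamma_1$ without changing superscripts. For each $k\in K$, there is also an involution $\varphi_k\in\Gamma_1$. It exchanges $p^0$ and $p^1$ for $p\in E(k)\cup\{k\}$, changes the coordinate $u_k$ of $(p,\mathbf u)$ for $p\in E(k)$, and fixes all other vertices. The $\varphi_k$ commute, and $H$ permutes them by conjugation. Therefore
\[
\Gamma_0=\langle H,\ \varphi_k:k\in K\rangle
\]
is a $2$--group.

The edges $p^0p^1$ are the only edges inside a color class. So each $\gamma\in\Gamma_1$ induces a permutation of $\Pi$ preserving $K$ and every block, and sends $\xi_p:=s_{p^0p^1}$ to $\pm\xi_{\gamma p}$. For $w\in\FF^\Pi$, write $\xi^w=\prod_{p:\,w_p=1}\xi_p$. Extend each $x\in\FF^\Omega$ to $\widehat{x}\in\FF^\Pi$ by setting $\widehat{x}_k=\sum_{p\in E(k)}x_p$.

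\begin{lemma}
\label{l:signs}
If $w\in\FF^\Pi$ is not of the form $\widehat{x}$, then $\varphi_k\xi^w=-\xi^w$ for some $k$. On the other hand, $\gamma\xi^{\widehat{x}}=\xi^{\widehat{\gamma x}}$ for all $x\in\FF^\Omega$ and $\gamma\in\Gamma_1$.
\end{lemma}

\begin{proof}
The involution $\varphi_k$ negates $\xi^w$ exactly when $w_k\ne\sum_{p\in E(k)}w_p$, which proves the first claim.

For the second, write $\gamma(p^0)=(\gamma p)^{\delta_p}$ for $p\in\Pi$. Let $p\in\Omega$. The neighbors of $(p,\mathbf 0)$ are $p^0$ and the $k^0$ with $k\in K(p)$. So its image has the form $(\gamma p,\mathbf u)$, and comparing neighbors gives
\[
K(\gamma p)=\gamma K(p)\qquad\text{and}\qquad\delta_p=\sum_{k\in K(p)}\delta_k .
\]
The first equality shows that $\gamma$ carries $\widehat{x}$ to $\widehat{\gamma x}$. By the second, the exponent of $-1$ in $\gamma\xi^{\widehat{x}}$ is
\[
\sum_{p\in\Omega}x_p\sum_{k\in K(p)}\delta_k+\sum_{k\in K}\delta_k\sum_{p\in E(k)}x_p ,
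\]
which is zero in $\FF$.
\end{proof}

Define $\sigma,\tau\in\{-1,0,1\}^\Pi$ by
\[
(\sigma_p,\tau_p)=
\begin{cases}
\bigl((-1)^{\lambda_p},(-1)^{\mu_p}\bigr) & p\in\Omega,\\
(1,1) & p\in K\setminus K_0,\\
(0,0) & p\in K_0.
\end{cases}
\]
Given a group $\Gamma$ with $\Gamma_0\le\Gamma\le\Gamma_1$, let
\begin{equation}
\label{eq:theta}
\Theta_\sigma(\xi)=\sum_{\gamma\in\Gamma}\gamma\prod_{p\in\Pi}(1+\sigma_p\xi_p)
\qquad\text{and}\qquad
\Theta_\tau(\xi)=\sum_{\gamma\in\Gamma}\gamma\prod_{p\in\Pi}(1+\tau_p\xi_p).
\end{equation}

\begin{proposition}
\label{p:theta}
For every such $\Gamma$, we have $\Theta_\sigma=\Theta_\tau$ if and only if $\gap(q)=0$.
\end{proposition}

\begin{proof}
Expand $\prod_p(1+\sigma_p\xi_p)$. By Lemma~\ref{l:signs} and Observation~\ref{o:cancel}, only the monomials $\xi^{\widehat{x}}$ contribute to $\Theta_\sigma$. Such a monomial occurs in the product exactly when $\widehat{x}$ vanishes on $K_0$, that is, when $x\in C$. Its coefficient is then $(-1)^{\lambda(x)}$. Hence
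\[
\Theta_\sigma=\sum_{x\in C}(-1)^{\lambda(x)}O(x),
\qquad\text{where}\quad O(x)=\sum_{\gamma\in\Gamma}\xi^{\widehat{\gamma x}}.
\]
The same formula holds for $\Theta_\tau$ with $\mu=\lambda+h$ in place of $\lambda$. By Lemma~\ref{l:orbit}(1), $O(x)$ takes a single value $O_e$ on $C_e$. The words with $h=0$ cancel in the difference, so Lemma~\ref{l:orbit}(3) gives
\[
\Theta_\sigma-\Theta_\tau=2\,\gap(q)\sum_{e\in\FF^m}(-1)^{|e|}O_e .
\]
Each $O_e$ is nonzero. Since $\Gamma$ preserves the weight of every block, Lemma~\ref{l:orbit}(2) shows that no two of the $O_e$ share a monomial. Thus the last sum is nonzero.
\end{proof}

\subsection{Oriented graphs of maximum degree three}
\label{ss:graph}

We next realize a group between $\Gamma_0$ and $\Gamma_1$ by a rooted graph of maximum degree three. Number the color classes $U_1,\dots,U_r$ so that $|U_{r-1}|\ne|U_r|$, and let $c$ be the largest size of a class. Lemma~\ref{l:words}, applied to $\Gamma_0$, gives injections $\nu_i:U_i\to\{0,1\}^c$. From now on we identify each $v\in U_i$ with the word
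\[
1^i\,0^{r-i}\,\nu_i(v)
\]
of length $d=r+c$. Let $\Gamma$ be the group of automorphisms of the uncolored graph $X$ that preserve $\lcp$.

\begin{lemma}
\label{l:between}
We have $\Gamma_0\le\Gamma\le\Gamma_1$.
\end{lemma}

\begin{proof}
Let $\alpha\in U_i$ and $\beta\in U_j$. Then $\lcp(\alpha,\beta)=\min(i,j)<r$ if $i\ne j$, while $\lcp(\alpha,\beta)\ge r$ if $i=j$. Together with the choice of the $\nu_i$, this gives $\Gamma_0\le\Gamma$. It also shows that an element of $\Gamma$ permutes the color classes by some $\rho\in\fkS_{[r]}$ with $\min(\rho(i),\rho(j))=\min(i,j)$ for $i\ne j$. For $i\le r-2$, taking $j=r-1$ and $j=r$ forces $\rho(i)=i$. The last two classes have different sizes, so $\rho$ is the identity.
\end{proof}

Let $Y$ be the graph whose vertices are the prefixes of the words $\alpha0\beta$, where $(\alpha,\beta)$ runs over the ordered pairs of adjacent vertices of $X$. Join each nonempty word to the word obtained by deleting its last letter, and join $\alpha0\beta$ to $\beta0\alpha$. Then $Y$ is connected. Its \emph{root}, the empty word, has degree one, since every vertex of $X$ begins with $1$. All other vertices have degree two or three. Each vertex of $X$ is a vertex of $Y$ of degree two.

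\begin{lemma}
\label{l:Y}
Restriction to the vertices of $X$ is an isomorphism from the group of root-fixing automorphisms of $Y$ onto $\Gamma$.
\end{lemma}

\begin{proof}
The distance from the root to a word is its length. So a root-fixing automorphism preserves lengths, the prefix tree and the set of edges $\{\alpha0\beta,\beta0\alpha\}$. It therefore permutes the words of length $d$, preserving both $\lcp$ and adjacency in $X$. If $\gamma\in\Gamma$ is this permutation, then $\alpha0\beta$ must be sent to $\gamma(\alpha)0\gamma(\beta)$, which determines the automorphism. Conversely, for any $\gamma\in\Gamma$ this rule permutes the words $\alpha0\beta$ and preserves $\lcp$. So it extends to their prefixes and gives an automorphism of $Y$.
\end{proof}

\begin{definition}
\label{d:D}
Fix $\ell\ge1$. We call the vertices of $Y$ \emph{hubs}. A \emph{leg} is a directed path of length $\ell$ that starts at a hub and has new interior vertices. Starting from the hubs and no arcs, build an oriented graph $B$ as follows.
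\begin{enumerate}
\item For each edge $uv$ of $Y$, add a new vertex and legs to it from $u$ and from $v$.
\item Add \emph{free} legs, ending at distinct new vertices, until every hub has three legs.
\item Choose one of the two free legs at the root, and add an arc from its end to a new vertex $\omega$.
\end{enumerate}
Let $B'$ be a disjoint copy of $-B$, and write $v'$ for the copy of a vertex $v$. We call the copies of hubs and legs in $B'$ hubs and legs as well. The \emph{frame} $G$ is $B\cup B'$ together with the arc $(\omega,\omega')$.

For $\alpha$ a vertex of $X$, let $\alpha^*$ be the end of its unique free leg. For $p\in\Pi$, write $u_p=(p^0)^*$ and $v_p=(p^1)^*$. The oriented graph $D$ is obtained from $G$ by adding, for each $p\in\Pi$,
\begin{itemize}
\item the arc $(u_p,v_p)$ if $\sigma_p=1$, or its reverse if $\sigma_p=-1$;
\item the arc $(v_p',u_p')$ if $\tau_p=1$, or its reverse if $\tau_p=-1$.
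\end{itemize}
\end{definition}

The arcs added to $G$ form a matching between vertices of degree one. It follows that $D$ is connected and acyclic, that the hubs have degree three, and that all other vertices have degree at most two. Any two hubs are at distance at least $2\ell$, and every cycle of the underlying graph has length greater than $2\ell$.

By Lemma~\ref{l:Y}, the group $\Gamma$ acts on the oriented graph $B$, fixing $\omega$. So $\Gamma\times\Gamma$ acts on $G$ preserving arcs. The involution $\iota:v\leftrightarrow v'$ maps $G$ to $-G$. Let
\[
\Delta=(\Gamma\times\Gamma)\ \cup\ \iota\,(\Gamma\times\Gamma),
\]
a subgroup of $\fkS_V$, where $V$ is the vertex set of $D$.

\begin{lemma}
\label{l:rigid}
If $\pi\in\fkS_V$ sends every edge of $B\cup B'$ to an edge of $D$, ignoring directions, then $\pi\in\Delta$.
\end{lemma}

\begin{proof}
The hubs have degree three in $B\cup B'$ and are the only vertices of degree three in $D$, so $\pi$ permutes them. In $D$, the only paths of length $\ell$ from a hub are its three legs, so $\pi$ permutes the legs. The only vertices on no leg are $\omega$ and $\omega'$, and each has exactly one neighbor lying on a leg. Hence $\pi$ is an automorphism of the underlying graph of $G$ that preserves $\{\omega,\omega'\}$.

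After composing with $\iota$ if necessary, $\pi$ fixes $\omega$ and $\omega'$. It then preserves $B$ and $B'$ and fixes their roots. Two hubs of $B$ are adjacent in $Y$ exactly when they have legs with a common end. So $\pi$ induces a root-fixing automorphism of $Y$, which corresponds to some $\gamma\in\Gamma$ by Lemma~\ref{l:Y}. Apart from the leg leading to $\omega$, each hub has at most one free leg. Therefore $\pi$ agrees with $\gamma$ on all of $B$. The same argument applies to $B'$.
\end{proof}

\begin{proposition}
\label{p:D}
The oriented graph $D$ is converse invariant if and only if $\Theta_\sigma=\Theta_\tau$.
\end{proposition}

\begin{proof}
The map $\alpha\mapsto\alpha^*$ commutes with $\Gamma$, so we may identify $\xi_p$ with $s_{u_pv_p}$. Let $\xi'_p=\iota\xi_p$. Then
\[
\Psi_D=\Psi_G\prod_{p\in\Pi}(1+\sigma_p\xi_p)\prod_{p\in\Pi}(1-\tau_p\xi_p'),
\]
and the three factors involve disjoint sets of variables. Since $\Gamma\times\Gamma$ fixes $\Psi_G$ and $\iota\Psi_G=\overline{\Psi_G}$, we obtain from~\eqref{eq:theta} that
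\begin{equation}
\label{eq:delta}
\sum_{\pi\in\Delta}\pi\Psi_D=\Psi_G\,\Theta_\sigma(\xi)\,\Theta_\tau(-\xi')+\overline{\Psi_G}\,\Theta_\tau(-\xi)\,\Theta_\sigma(\xi').
\end{equation}

Suppose $\Theta_\sigma=\Theta_\tau$. Then~\eqref{eq:delta} is even. As $\Phi_D$ is the sum of its images under a set of left coset representatives of $\Delta$, we see $\Phi_D$ is even. So $D$ is converse invariant by Proposition~\ref{p:even}.

Conversely, suppose $\Phi_D$ is even, and let $w\in\FF^\Pi$. The arc sets of $G$ and $B\cup B'$ differ by one arc. We may therefore take $F$ to be one of these two sets so that
\[
M=\xi^w\prod_{(u,v)\in F}s_{uv}
\]
has odd degree. If $M$ occurs in $\pi\Psi_D$, then $\pi^{-1}$ sends every edge of $B\cup B'$ to an edge of $D$, so $\pi\in\Delta$ by Lemma~\ref{l:rigid}. Thus $M$ has the same coefficient in $\Phi_D$ as in~\eqref{eq:delta}. Both $\Theta_\sigma$ and $\Theta_\tau$ have constant term $|\Gamma|$, so this coefficient is
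\[
|\Gamma|\left([\xi^w]\Theta_\sigma+(-1)^{|F|+|w|}\,[\xi^w]\Theta_\tau\right)=|\Gamma|\cdot[\xi^w](\Theta_\sigma-\Theta_\tau),
\]
where $[\xi^w]$ extracts the coefficient of $\xi^w$. It vanishes because $\Phi_D$ is even. As $w$ was arbitrary, $\Theta_\sigma=\Theta_\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Membership in $\CP$ is Proposition~\ref{p:member}. By Lemma~\ref{l:between} and Propositions~\ref{p:theta} and~\ref{p:D}, the graph $D$ is converse invariant if and only if $\gap(q)=0$. In view of Lemma~\ref{l:cubic}, it remains to check that $D$ can be built from $q$ in polynomial time for fixed $\ell$.

The graph $X$ and $O(m)$ generators of $\Gamma_0$ are given explicitly. Each color class has bounded size, so the group induced on it by $\Gamma_0$ and the map $\nu_i$ can be found by exhaustive search. The vertices of $X$ are words of length $O(m)$, so $Y$ and $D$ can be written down in polynomial time. The group $\Gamma$ is used only in the analysis and need not be computed.
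\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:PH}]
If the problem lies in $\Sigma_k^{\mathsf p}$, then $\CP\subseteq\Sigma_k^{\mathsf p}$ by Theorem~\ref{t:main}. Now~\eqref{eq:toda} gives $\PH=\Sigma_{k+1}^{\mathsf p}$.
\end{proof}

\subsection{Forbidden subgraphs}
\label{ss:forbidden}

The algorithmic half of Theorem~\ref{t:dichotomy} uses the homomorphism polynomial of~\cite[\S3]{ZZ}.

\begin{proposition}
\label{p:treewidth}
For each fixed $k$, converse invariance of oriented graphs of treewidth at most $k$ is in $\coRP$.
\end{proposition}

\begin{proof}
Let $D=(V,A)$ with $|V|=n$. Set $s_{vv}=0$, so that every map $\pi:V\to V$ acts on polynomials by substitution. Introduce new variables $a_v$ for $v\in V$, and define
\[
L(f)=\sum_{\pi:V\to V}\Bigl(\prod_{v\in V}a_{\pi(v)}\Bigr)\pi f
\qquad\text{and}\qquad P_D=L(\Psi_D).
\]
We have $L(\rho f)=L(f)$ for $\rho\in\fkS_V$, so $L(\Phi_D)=n!\,P_D$. In the other direction, $\Phi_D$ is the coefficient of $\prod_va_v$ in $P_D$. By Proposition~\ref{p:even}, $D$ is therefore converse invariant if and only if $P_D-P_{-D}=0$.

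This polynomial has degree at most $n^2$. If it is nonzero, then by the Schwartz--Zippel lemma~\cite{Sch} it is nonzero with probability at least $1/2$ at a point with independent uniform coordinates in $[2n^2]$. The value of $P_D$ at such a point is a weighted count of homomorphisms from $D$ to a target with $n$ vertices. It can be computed in polynomial time by finding a tree decomposition of width at most $k$~\cite{Bod} and applying the usual dynamic program~\cite{DST}.
\end{proof}

We finish with the argument used for forbidden-subgraph dichotomies by Johnson et al.~\cite{JMO}.

\begin{proof}[Proof of Theorem~\ref{t:dichotomy}]
Whether a graph avoids $\mathcal{F}$ can be tested in polynomial time. Suppose some $F\in\mathcal{F}$ is a disjoint union of paths and subdivided claws. As $F$ has maximum degree at most three, a graph with an $F$ minor contains a subdivision of $F$, and every subdivision of $F$ contains $F$. So the graphs under consideration exclude the forest $F$ as a minor. By a theorem of Robertson and Seymour, their pathwidth is at most a constant depending on $F$~\cite{RS}, and Proposition~\ref{p:treewidth} applies.

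Otherwise, choose $\ell$ larger than the order of every member of $\mathcal{F}$. In the graph $D$ of Definition~\ref{d:D}, a connected subgraph with at most $\ell$ vertices has no cycle and contains at most one hub. It is therefore a path or a subdivided claw. Hence $D$ avoids $\mathcal{F}$, and the proof of Theorem~\ref{t:main} applies unchanged.
\end{proof}

\section{Problems and Extensions}
\label{s:final}

\subsection{Structural aspects}

By Proposition~\ref{p:treewidth}, our obstruction does not apply to trees, and we leave their classification open. The cancellation in Observation~\ref{o:cancel} gives two families that any classification must include.

Let $R$ be an oriented graph with vertices $a$ and $b$, possibly equal, and let $\theta:R\to-R$ be an isomorphism. Take disjoint copies $R_1,\dots,R_m$ of $R$. A \emph{chain} is obtained by adding, for each $i<m$, an arbitrarily directed \emph{link} between $R_i$ and $R_{i+1}$, in one of two patterns:
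\begin{enumerate}
\item $\theta(a)=b$ and $\theta(b)=a$, and the $i$th link joins $b_i$ and $a_{i+1}$;
\item $\theta$ preserves $\{a,b\}$, and the $i$th link joins $a_i$ and $a_{i+1}$ for $i$ odd, and $b_i$ and $b_{i+1}$ for $i$ even.
\end{enumerate}
Taking $m=1$ gives the self-converse graphs, and taking $R$ to be a single vertex gives the oriented paths.

\begin{proposition}
\label{p:chain}
Every chain is converse invariant.
\end{proposition}

\begin{proof}
Let $\Psi=\prod_i\Psi_{R_i}$, and let $\eta_i$ be the variable of the $i$th link, read from $R_i$ to $R_{i+1}$. For a chain $D$, the polynomial $\Phi_D$ is a signed sum of the symmetrizations of $f_I=\Psi\prod_{i\in I}\eta_i$ for $I\subseteq[m-1]$. It suffices to find, for each $I$, a permutation sending $f_I$ to $\overline{f_I}$ or to $-f_I$.

The links in $I$ group the copies of $R$ into runs. Let $\rho$ reverse the order of the copies within each run, and let $\theta$ act on all copies at once. Then $\rho\Psi=\Psi$ and $\theta\Psi=\overline{\Psi}$. In the first pattern, $\rho\theta$ permutes the $\eta_i$ with $i\in I$ and negates each, so $\rho\theta f_I=\overline{f_I}$.

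In the second pattern, suppose some run has an even number of copies. Reversing this run alone permutes its links and negates each, and there is an odd number of them. This sends $f_I$ to $-f_I$. Otherwise every run has an odd number of copies, so $|I|$ is even. Then $\theta f_I=\overline{f_I}$ if $\theta$ fixes $a$ and $b$, and $\rho\theta f_I=\overline{f_I}$ if $\theta$ exchanges them.
\end{proof}

Bridge-mirroring also preserves converse invariance~\cite{AGLYZ}. This suggests a replacement for the conjecture disproved in~\cite{ACN}.

\begin{problem}
Is every converse invariant tree obtained from a chain by zero or more bridge-mirrorings?
\end{problem}

\subsection{Algorithmic aspects}

The test in Proposition~\ref{p:treewidth} is randomized, and we do not know how to avoid this even for trees.

\begin{problem}
Can converse invariance be decided in deterministic polynomial time for graphs of bounded treewidth?
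\end{problem}

Theorem~\ref{t:dichotomy} does not cover minor-closed classes in general. Our reduction gives no control over the minors of $D$, which leaves the following case open.

\begin{problem}
What is the complexity of recognizing converse invariant orientations of planar graphs?
\end{problem}

\end{document}
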